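\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\qed}{\hbox{\rule{6pt}{6pt}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tw}{{\rm Tw}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Non-invertibility of Stabilized Twist-Spun Knots\\
from Self-Maps of Branched Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carter, Elhamdadi, Gra\~{n}a and Saito stated that the even twist spins of the
$3$-colorable prime knots with at most nine crossings, other than $8_{20}$,
are non-invertible, and remain so after trivial $1$-handles are attached.
Their argument rests on computer evaluations of quandle cocycle invariants.
We give a short proof that uses neither quandles nor a computer.

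First, an inversion is shown to produce a self-map of the double branched cover
whose degree is $-1$ modulo $3$. Second, such a map is ruled out because $-1$
is not a square modulo $3$.
The statement needs one correction: it is false for $8_{18}$, whose twist spins
are all invertible. We prove it for the other $31$ knots, and also for $8_{20}$.
\end{abstract}

\section{Introduction}

An oriented surface in $S^4$ is {\it invertible} if some orientation-preserving
diffeomorphism of $S^4$ carries it onto itself and reverses its orientation.
Twist-spun knots \cite{Zee} supply many non-invertible spheres.
These spheres are fibered, and their fibers have been used to prove
non-invertibility \cite{Rub,Gor}. Once a trivial $1$-handle is attached, the
fibration is no longer available, and non-invertibility has mostly been studied
through quandle cocycle invariants \cite{CJKLS,AS,CEGS}.

The main application in \cite{CEGS}, stated in its Section~7, concerns the $33$
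prime $3$-colorable knots with at most nine crossings. It asserts that for each
of them except $8_{20}$, and for each $k\geq 1$, the $2k$-twist spin and all its
stabilizations are non-invertible. The argument builds a state-sum invariant
from generalized quandle cohomology, checks it against the Roseman moves, and
evaluates it by computer on every coloring of $66$ oriented surface diagrams.

In this paper we replace that argument by a comparison of mapping degrees.
{\it The assertion cannot be proved exactly as printed, because it is false for
$8_{18}$.} We show that $8_{18}$ is the only exception among the $33$ knots,
for every $k$ and every genus. This includes the case $8_{20}$, which was left
open in \cite{CEGS}.

Three standard theorems are recalled in Section~\ref{prelimsec}; none of them
concerns invertibility. In Section~\ref{mapsec} an inversion is turned into a
self-map of degree $-1$ of the $2k$-fold branched cover, which removes the
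handles from the problem. This map is then pushed down to the double branched
cover, which removes $k$. In Section~\ref{degsec} we show that, for $32$ of the
knots, every self-map of the double branched cover has degree a square modulo
$3$. The only data needed are the classical torsion numbers and the Conway
symbols of two knots. The knot $8_{18}$, earlier work, and the main theorem
(Theorem~\ref{mainthm}) are treated in Section~\ref{surfacesec}.

\section{Preliminary} \label{prelimsec}

\subsection*{Twist spins and trivial handles}

We work in the smooth category. Regard $S^4$ as the unit sphere of
$\R^3\times\mathbb{C}$, and write $[x,\theta]=(x,\sqrt{1-|x|^2}\,e^{i\theta})$
for $x\in D^3$. Represent an oriented knot $K$ by an arc $\alpha$ in $D^3$ that
joins the poles and agrees with the polar axis near its ends. Let $R_\theta$ be
the rotation through $\theta$ about this axis. The {\it $n$-twist spin}
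$\Tw^n(K)$ is the oriented sphere parametrized by
$$ (s,\theta)\mapsto [R_{n\theta}\,\alpha(s),\theta]. $$
For $g\geq 0$, its {\it stabilization} $\Tw^n_g(K)$ is obtained by attaching $g$
trivial $1$-handles, that is, by connected sum with an unknotted oriented
surface of genus $g$. Stabilization is well defined up to isotopy and does not
change the fundamental group of the complement; see \cite{Kam}.

\subsection*{Branched covers}

Let $\Sigma_n=\Sigma_n(K)$ be the $n$-fold cyclic cover of $S^3$ branched along
$K$, where $n\geq 2$, and let $t$ be the canonical generator of its covering
group. Recall that $H_1(\Sigma_2)$ is finite of order $\det K$, and that $K$ is
$3$-colorable if and only if $3$ divides $\det K$.

Let $B\subset\Sigma_n$ be a small $t$-invariant ball centered on the branch
curve. Let $W$ be the mapping torus of $t$, and let $T\subset W$ be the mapping
torus of $t|_B$. Thus $T$ is homotopy equivalent to a circle.

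\begin{theorem}[\cite{Zee}] \label{zeeman}
The sphere $\Tw^n(K)$ is a fibered knot. Its exterior is
$W\setminus{\rm int}\,T$, with fiber $\Sigma_n\setminus{\rm int}\,B$.
\end{theorem}

The next statement is a consequence of the equivariant sphere theorem.

\begin{theorem}[\cite{Plo84}; see {\cite[\S16.3]{Hil02}}] \label{irred}
If $K$ is prime, then $\Sigma_n$ is irreducible, and so $\pi_2(\Sigma_n)=0$.
\end{theorem}

\begin{theorem}[P.~A.~Smith; see {\cite[VII.10]{Bro}}] \label{smith}
Let a simplicial involution of a finite-dimensional complex have a fixed point.
If the complex has the mod $2$ homology of a point $($respectively, of some
sphere$)$, then so does the fixed set.
\end{theorem}

\section{Self-maps from inversions} \label{mapsec}

In this section $M=\Sigma_n(K)$ and $N=\pi_1(M)$.

\subsection*{A map of the fiber}

\begin{lemma} \label{fiberlemma}
Suppose that $F=\Tw^n_g(K)$ is invertible. Then there are a fixed point $x_0$ of
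$t$ and a map $u:(M,x_0)\to(M,x_0)$ of degree $-1$, such that $u_*$ is an
automorphism of $N$ and $u_*t_*=t_*^{-1}u_*$.
\end{lemma}
{\it Proof.\/}
Write $S^4=X_0\cup(S^2\times D^2)$, where $X_0=W\setminus{\rm int}\,T$ is the
exterior of $\Tw^n(K)=S^2\times 0$. A fiber of $X_0$, extended by a collar in
$S^2\times D^2$, is a Seifert hypersurface for $\Tw^n(K)$. Identify it with the
complement in $M$ of a ball concentric with $B$ and smaller than $B$.
Drill the $g$ trivial handles out of the collar. Then $F$ bounds
$$ V=M\setminus{\rm int}\,J, \qquad
\mbox{where $J\subset{\rm int}\,B$ is a handlebody.} $$
The exterior of $F$ is $X=X_0\cup Y$ with $Y\subset S^2\times D^2$. Since the
handles are trivial, $\pi_1(Y)\cong\Z$ is generated by a meridian in
$\partial X_0$. Shrinking $V$ slightly, we take it to be properly embedded in
$X$. The branch curve meets $J$ and leaves $B$, so we may choose a base point
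$x_0\in\partial V$ fixed by $t$. Then
$$ \pi_1(W)=N\rtimes\langle\mu\rangle, \qquad \pi_1(T)=\langle\mu\rangle,
\qquad \mu\gamma\mu^{-1}=t_*\gamma \quad (\gamma\in N). $$

The set $X_0\cup V$ lies in both $X$ and $W$. We claim that its inclusion in $W$
extends to a map $c:X\to W$ with $c(Y)\subset T$. The map is already given on
$\partial X_0\cup(V\cap Y)$, whose fundamental group is generated by a meridian
and by loops in $V\cap Y$. The meridian generates both $\pi_1(Y)$ and
$\pi_1(T)$. The other loops are trivial in $Y$ because they do not link $F$, and
trivial in $T$ because they lie in $B$. As $T$ is aspherical, the claim follows.
The inclusions of $X_0$ in $X$ and in $W$ are isomorphisms on $\pi_1$, hence so
is $c$. Also $c_*$ maps $\pi_1(\partial X)$ onto $\langle\mu\rangle$.

Let $h$ be a diffeomorphism that inverts $F$. After an isotopy, $h$ preserves
$X$ and fixes $x_0$. It preserves the orientation of $X$ and reverses meridians.
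Hence it acts by $-1$ on $H_1(X)\cong\Z$, and by duality on
$H_3(X,\partial X)$. Put $\phi=c_*h_*c_*^{-1}\in{\rm Aut}(\pi_1W)$.
Then $\phi$ preserves the commutator subgroup $N$. It preserves
$\langle\mu\rangle$ because $h(\partial X)=\partial X$, and so
$\phi(\mu)=\mu^{-1}$. Therefore $\phi\, t_*=t_*^{-1}\phi$ on $N$.

The map $ch:(V,\partial V)\to(W,T)$ sends $\pi_1(V)$ into $N$, so it lifts to
the infinite cyclic cover $(M\times\R,B\times\R)$. Project the lift to $(M,B)$,
and extend it over $J$ with values in the ball $B$. This defines $u$.
Since $c|_V$ is the inclusion and $\pi_1(V)\to N$ is onto, we have
$u_*=\phi|_N$. Finally, the map $H_3(M)\to H_3(W,T)$ sends
$$ [M]\mapsto c_*[V], \qquad u_*[M]\mapsto c_*h_*[V]=-c_*[V]. $$
The class $c_*[V]$ is that of a fiber, which generates
$H_3(W,T)\cong H_3(X_0,\partial X_0)\cong\Z$. Thus $\deg u=-1$.
\qed

\subsection*{Descent to the double cover}

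\begin{proposition} \label{descent}
Let $K$ be a prime knot, $k\geq 1$ and $g\geq 0$. If $\Tw^{2k}_g(K)$ is
invertible, then $\Sigma_2(K)$ has a self-map of degree congruent to $-1$ modulo
$\det K$.
\end{proposition}
{\it Proof.\/}
Put $n=2k$, and take $x_0$ and $u$ from Lemma~\ref{fiberlemma}. We replace $u$
by a map that is compatible with the covering $p:M\to\Sigma_2$.

Let $U$ be the universal cover of $M$, with base point $\tilde x_0$. By
Theorem~\ref{irred} it is $2$-connected. So it is contractible if $N$ is
infinite, and is a homology sphere if $N$ is finite. Let $\tau$ be the lift of
$t$ that fixes $\tilde x_0$. The lifts of all powers of $t$ form the group
$\Gamma=N\rtimes\langle\tau\rangle$, in which $\tau$ has order $n$ and acts on
$N$ by $t_*$. By Lemma~\ref{fiberlemma}, the formulas
$$ \psi|_N=u_*, \qquad \psi(\tau)=\tau^{-1} $$
define an automorphism $\psi$ of $\Gamma$.

Triangulate $U/\Gamma=S^3$ so that $K$ is a subcomplex and the image of $x_0$ is
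a vertex, and lift the triangulation to $U$. The preimage $\tilde K$ of $K$ is a
$1$-manifold, and $\Gamma$ acts freely on its complement. Let $L$ be the
component of $\tilde K$ through $\tilde x_0$. Each point of $L$ has stabilizer
$\langle\tau\rangle$, and each cell of $\tilde K$ is a translate of a cell of
$L$. The fixed set of the involution $\tau^k$ lies in $\tilde K$ and has $L$ as
a component. By Theorem~\ref{smith} it is connected. (If $N$ is finite, then $L$
is a circle, which excludes the homology of $S^0$.) Hence
$$ {\rm Fix}(\tau)={\rm Fix}(\tau^k)=L. $$

Now we construct $f:U\to U$ with $f(\tilde x_0)=\tilde x_0$ and
$f\gamma=\psi(\gamma)f$ for all $\gamma\in\Gamma$, one orbit of cells at a time.
Represent each orbit of vertices of $\tilde K$ by a vertex of $L$, with
$\tilde x_0$ among the representatives, and send these vertices to
$\tilde x_0$. Represent each orbit of edges of $\tilde K$ by an edge of $L$.
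The images of its ends are fixed by $\psi(\tau)=\tau^{-1}$, so they lie in $L$,
and we send the edge to a path in $L$ between them. These choices extend
equivariantly over $\tilde K$, because $\psi$ preserves the stabilizer
$\langle\tau\rangle$. All remaining cells lie in free orbits and have dimension
at most $3$. Since $U$ is $2$-connected, $f$ extends over them.

The subgroups $N$ and $N\rtimes\langle\tau^2\rangle$ are preserved by $\psi$,
and the quotients of $U$ by them are $M$ and $\Sigma_2$. So $f$ induces
self-maps $f_M$ of $M$ and $f_\Sigma$ of $\Sigma_2$ with $pf_M=f_\Sigma\, p$.
As $\deg p=k\neq0$, these two maps have the same degree $d$.

The maps $f_M$ and $u$ agree on $\pi_1$, so $(d+1)[M]$ vanishes in $H_3(N)$.
Since $\pi_2(M)=0$, a $K(N,1)$ is obtained from $M$ by attaching cells of
dimension at least $4$. The attaching maps $S^3\to M$ of the $4$-cells lift to
$U$. Their degrees are therefore zero if $N$ is infinite, and multiples of $|N|$
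if $N$ is finite. In the first case $d=-1$, and we are done. In the second case
$d\equiv-1$ modulo $|N|$. The point $p(x_0)$ has only one preimage, so loops
based there lift to loops, and $N$ maps onto $H_1(\Sigma_2)$. Thus $\det K$
divides $|N|$, as required.
\qed

\section{Degrees of self-maps} \label{degsec}

\subsection*{Two obstructions}

Let $\Sigma$ be a closed, connected, oriented $3$-manifold with finite
$H_1(\Sigma)$. The first lemma is a form of Seifert's linking obstruction to
amphicheirality \cite{Sei}. The second is a special case of known results on Nil
manifolds \cite{SWWZ}. We include both proofs.

\begin{lemma} \label{linklemma}
Suppose that the $3$-primary part of $H_1(\Sigma)$ is $\Z_{3^m}\oplus A$, where
$m\geq1$ and $3^{m-1}A=0$. Then the degree of every map $f:\Sigma\to\Sigma$ is a
square modulo $3$.
\end{lemma}
{\it Proof.\/}
Let $\beta:H^1(\Sigma;\Q/\Z)\to H^2(\Sigma)$ be the Bockstein isomorphism. The
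linking form $\lambda(x,y)=\langle\beta^{-1}x\cup y,[\Sigma]\rangle\in\Q/\Z$ on
$H^2(\Sigma)\cong H_1(\Sigma)$ is nonsingular, and
$\lambda(f^*x,f^*y)=(\deg f)\lambda(x,y)$. Let $x$ generate the summand
$\Z_{3^m}$. The nonzero element $3^{m-1}x$ pairs trivially with $A$ and with all
elements of order prime to $3$. Hence $w=3^{m-1}\lambda(x,x)$ is nonzero, and it
has order $3$. Writing $f^*x=rx+y$ with $r\in\Z$ and $y\in A$, we obtain
$$ (\deg f)\,w=3^{m-1}\lambda(rx+y,\,rx+y)=r^2w. \quad \qed $$

\begin{lemma} \label{nillemma}
Suppose that $\Sigma$ is Seifert fibered over the orbifold $S^2(3,3,3)$. Then
the degree of every map $f:\Sigma\to\Sigma$ is a square.
\end{lemma}
{\it Proof.\/}
The group of the base is $\Z^2\rtimes\Z_3$, so $\pi_1(\Sigma)$ is polycyclic.
Hence the subgroup generated by all cubes has finite index, and its image in the
group of the base lies in $\Z^2$. The corresponding finite cover $E$ is a circle
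bundle over a torus. Its Euler number $e$ is a nonzero rational multiple of that
of $\Sigma$ \cite[\S3]{Sco}, and the latter is nonzero because $H_1(\Sigma)$ is
finite. Homomorphisms take cubes to cubes, so $f$ lifts to a self-map of $E$ of
the same degree. We have
$$ \pi_1(E)=\langle a,b,z \mid [a,b]=z^e,\ z \mbox{ central}\rangle . $$
The lift preserves $\langle z\rangle$, which is the kernel of the map onto
$H_1(E)/{\rm torsion}=\Z^2$. Let $\delta$ be the determinant of the induced map
on $\Z^2$. Then $[a,b]\mapsto[a,b]^\delta$, and so $z\mapsto z^\delta$. Since
$E$ is aspherical, the spectral sequence of this central extension gives a
natural isomorphism $H_3(E)\cong H_2(\Z^2)\otimes\langle z\rangle$. Thus
$\deg f=\delta^2$.
\qed

\subsection*{Computations}

Table~\ref{torsiontable} lists the prime $3$-colorable knots with at most nine
crossings. It is read off from the classical torsion numbers
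\cite[Appendix~C]{BZ}, and it agrees with the entries for trivial colorings in
\cite[Table~1]{CEGS}.

\begin{table}[h]
\begin{center}
\begin{tabular}{||c||l||} \hline\hline
$3$-primary part of $H_1(\Sigma_2)$ & Knots \\ \hline\hline
$\Z_3$ & $3_1$, $7_4$, $7_7$, $8_5$, $8_{15}$, $8_{19}$, $8_{21}$, $9_2$, $9_4$, $9_{10}$, \\
 & $9_{11}$, $9_{15}$, $9_{16}$, $9_{17}$, $9_{28}$, $9_{29}$, $9_{34}$, $9_{38}$, $9_{40}$ \\ \hline
$\Z_9$ & $6_1$, $8_{20}$, $9_1$, $9_{23}$, $9_{24}$ \\ \hline
$\Z_{27}$ & $8_{10}$, $8_{11}$, $9_6$ \\ \hline
$\Z_9\oplus\Z_3$ & $9_{35}$, $9_{47}$, $9_{48}$ \\ \hline
$\Z_3\oplus\Z_3$ & $8_{18}$, $9_{37}$, $9_{46}$ \\ \hline
\end{tabular}
\end{center}
\caption{The $33$ knots and their double branched covers}
\label{torsiontable}
\end{table}

\begin{proposition} \label{squareprop}
If $K\neq 8_{18}$ is a knot in Table~\ref{torsiontable}, then the degree of
every self-map of $\Sigma_2(K)$ is a square modulo $3$.
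\end{proposition}
{\it Proof.\/}
Lemma~\ref{linklemma} applies to the $30$ knots with the first four groups. The
knots $9_{37}$ and $9_{46}$ have Conway symbols $[3,21,21]$ and $[3,3,21-]$
\cite[Appendix~C]{Rol}. So they are the Montesinos knots with fractions
$(\frac13,\frac23,\frac23)$ and $(\frac13,\frac13,-\frac13)$. Their double
branched covers are Seifert fibered over $S^2(3,3,3)$ \cite{Mon}, and
Lemma~\ref{nillemma} applies.
\qed

\section{Applications to knotted surfaces} \label{surfacesec}

\subsection*{The knot $8_{18}$}

Litherland \cite{Lit} proved that the twist spins of a $(+)$-amphicheiral knot
are invertible. We reproduce the argument in the case at hand.

\begin{proposition} \label{exception}
The surface $\Tw^n_g(8_{18})$ is invertible for all $n$ and $g$.
\end{proposition}
{\it Proof.\/}
Let $\rho$ be the reflection of $\R^3$ in a plane containing the polar axis, so
that $\rho R_\theta=R_{-\theta}\rho$. The map $(x,w)\mapsto(\rho x,\bar w)$
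preserves the orientation of $S^4$, and it sends
$$ [R_{n\theta}\,\alpha(s),\theta]\ \mapsto\
[R_{-n\theta}\,\rho\alpha(s),-\theta]. $$
It therefore carries $\Tw^n(K)$ to $\Tw^n(K^*)$ with the opposite orientation.
Here $K^*$ is the mirror image of $K$, with the orientation inherited from $K$.

The knot $K=8_{18}$ is the closure of the braid $(\sigma_1\sigma_2^{-1})^4$, so
$K^*$ is the closure of $(\sigma_1^{-1}\sigma_2)^4$. Conjugation by
$\sigma_1\sigma_2\sigma_1$ turns the latter into $(\sigma_2^{-1}\sigma_1)^4$,
which is a cyclic permutation of the former. Thus $K^*$ and $K$ are isotopic as
oriented knots, and $\Tw^n(K)$ is invertible. An inversion takes trivial handles
to trivial handles, so the stabilizations are invertible as well.
\qed

\medskip
In particular, the two different values recorded for $8_{18}$ in Tables~3 and~5
of \cite{CEGS} cannot both be correct. Those tables are not used here.

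\subsection*{Non-invertibility of stabilized twist spins}

The earlier results closest to ours are the following.

\begin{itemize}
\setlength{\itemsep}{-3pt}
\item
Farber \cite{Far} and Hillman \cite{Hil81} detected non-invertible spheres with
the Farber--Levine pairing, and Kawauchi \cite{Kaw} extended the pairing to
higher genus. For a twist spin it is the linking form of the closed fiber. This
does not suffice here: for the $6$-twist spun trefoil the fiber has first
homology $\Z^2$, with no torsion.
\item
Ruberman \cite{Rub} applied Casson--Gordon invariants to Seifert hypersurfaces
of knotted spheres.
\item
Gordon \cite{Gor} used the fibration to prove the converse of Litherland's
result for $2$-twist spins of rational knots, for twist spins of torus knots,
and for $n$-twist spins of hyperbolic knots with $n\geq3$. His results concern
spheres. Our use of the fiber follows his point of view.
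\item
Quandle cocycle invariants are unchanged by stabilization. They were applied to
the $2$-twist spun trefoil in \cite{CJKLS}, to twist spins of torus knots in
\cite{AS}, and to the present family in \cite{CEGS}.
\item
Smith theory has been applied to the action of $\Gamma$ on $U$ in the study of
twist spins; see \cite{Plo86} and \cite[Theorem~2]{Hil23}. The comparison of
degrees modulo $|N|$ goes back to Olum \cite{Olu}.
\end{itemize}

What is added here is the treatment of the handles in Lemma~\ref{fiberlemma} and
the descent in Proposition~\ref{descent}. They lead to the main theorem.

\begin{theorem} \label{mainthm}
Let $K$ be a prime $3$-colorable knot with at most nine crossings, and let
$k\geq1$ and $g\geq0$. The $2k$-twist spin of $K$ with $g$ trivial $1$-handles
attached is non-invertible if $K\neq 8_{18}$, and is invertible if $K=8_{18}$.
\end{theorem}
{\it Proof.\/}
The case $K=8_{18}$ is Proposition~\ref{exception}. Suppose that $K\neq8_{18}$
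and that the surface is invertible. Since $3$ divides $\det K$,
Proposition~\ref{descent} gives a self-map of $\Sigma_2(K)$ of degree $-1$
modulo $3$. This contradicts Proposition~\ref{squareprop}, because $-1$ is not a
square modulo $3$.
\qed

\begin{remark} {\rm
The proof of Lemma~\ref{linklemma} is unchanged if $3$ is replaced by any prime
$q\equiv3\pmod 4$. Hence $\Tw^{2k}_g(K)$ is non-invertible, for all $k\geq 1$
and $g\geq 0$, whenever $K$ is prime and $H_1(\Sigma_2)$ has non-trivial cyclic
$q$-primary part for such a $q$. This covers, for example, every $3$-colorable
$2$-bridge knot, with no bound on the crossing number.
} \end{remark}

\end{document}
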